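\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\title[Homoclinic orbits for general nonlinearity and dispersion]{On homoclinic orbits near a saddle--center point for general nonlinearity and dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldom\'a, Guardia and Pelinovsky proved that a singularly perturbed fourth-order equation with a quadratic--cubic nonlinearity has homoclinic orbits along a sequence of values of the small parameter. We treat every polynomial nonlinearity and a class of dispersion relations that includes advance--delay and nonlocal equations. Homoclinic orbits close to the limiting one exist for arbitrarily small parameter values if and only if the limiting orbit has more than one singularity on the upper edge of its strip of analyticity. For a quadruplet of singularities we determine all such small values. We also treat the saturable nonlinearity, whose singularities are logarithmic. The proof works with the Fourier transform, and the Stokes constant is shown to be positive for the whole class.
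\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solitary wave that travels at the speed of some linear wave is expected to radiate. In the equation for its profile the origin is a saddle--center point, and a homoclinic orbit exists only if a scalar condition holds. In the long-wave limit this condition involves an exponentially small quantity. In the classical examples the quantity does not vanish, and the homoclinic orbit of the limiting planar system is destroyed \cite{PRG,Lombardi}. It may survive at special values of a second parameter, where a Stokes constant vanishes \cite{TP}.

Alfimov, Medvedeva and Pelinovsky \cite{AMP} conjectured a different mechanism; see \cite{GS} for a related observation on maps. If the complex singularities of the limiting orbit nearest to the real line form a quadruplet, their contributions interfere, and they should cancel along a sequence of values of the small parameter. For a saturable nonlinearity such a sequence was found by formal asymptotics and numerics in \cite{AKLP}.

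The first proof is due to Baldom\'a, Guardia and Pelinovsky \cite{BGP}. They considered
\begin{equation}\label{eq:ode}
\eps^2u''''+(1-\eps^2)u''-u+f(u)=0
\end{equation}
with $f(u)=u^2+2\gamma u^3$, $-\frac19<\gamma<0$, and obtained homoclinic orbits for
\begin{equation}\label{eq:BGP}
\eps_n=\frac{\alpha}{n\pi}\Big[1+\OO\Big(\frac1{n\log n}\Big)\Big],\qquad \alpha=\cosh^{-1}\frac1{\sqrt{1+9\gamma}}.
\end{equation}
Their theorem does not say how many values correspond to each $n$. They proposed as further problems the cubic--quintic and saturable nonlinearities, which produce branch points, and infinite-dimensional systems such as advance--delay equations. We know of no later proof for any of these.

Here we prove the conjecture for every polynomial $f$, with any number of singularities, and we prove its converse. We also prove it for the saturable nonlinearity. The fourth derivative may be replaced by a general dispersion, and for a quadruplet we count the parameter values exactly.

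\subsection{Main model}

With $D=-i\partial_x$, we study
\begin{equation}\label{eq:main}
(1-\partial_x^2)(1+\eps^2\partial_x^2)u=a(\eps D,\eps^2)f(u),\qquad x\in\R .
\end{equation}
For $a\equiv1$ this is \eqref{eq:ode}. In general we assume the following.
\begin{itemize}
\item[(H)] The symbol $a(t,\sigma)$ is $C^2$ for $|\Ip t|<t_0$, $0\le\sigma\le\sigma_0$. It is analytic and even in $t$, real for real $t$, and $|\partial_t^j\partial_\sigma^la|\le C(1+|t|)^{4-j}$ for $j+l\le2$. Moreover $a(0,0)=1$ and $a(t,0)>0$ for $0\le t\le1$.
\end{itemize}
Lattice and nonlocal examples are given in Section \ref{sec:appl}. The nonlinearity is of one of two types.
\begin{itemize}
\item[(P)] $f(u)=f_2u^2+\dots+f_pu^p$ is a real polynomial, $p\ge2$, $f_p\neq0$. We put $r=\frac2{p-1}$.
\item[(S)] $f(u)=u^3/(1+\gamma u^2)$ with $0<\gamma<1$. We put $r=-1$.
\end{itemize}
We assume that the limiting equation
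\begin{equation}\label{eq:limit}
u''-u+f(u)=0
\end{equation}
has a nonzero even solution $u_0$ that decays at infinity, and we fix one.

Let $|\Ip x|<b$ be the largest strip in which $u_0$ is analytic. By Lemma \ref{lem:u0}, $b$ is finite and the line $\Ip x=b$ carries finitely many singularities
\[
x_j=\alpha_j+ib,\qquad j=1,\dots,N,
\]
placed symmetrically about the imaginary axis. The case $N=2$ is that of a quadruplet $\pm\alpha\pm ib$, $\alpha>0$. In case (S) one has $N=2$ and $b=\pi/2$. In case (P),
\begin{equation}\label{eq:cj}
u_0(x)\sim c_j\,[i(x-x_j)]^{-r}\quad\text{as }x\to x_j,\qquad f_pc_j^{p-1}=r(r+1),
\end{equation}
with the principal branch of the power. Symmetric singularities have conjugate coefficients, so
\[
T(k)=\sum_{j=1}^Nc_je^{i\alpha_jk}
\]
is real for real $k$.

\subsection{Main results and the method of proof}

Let $Y$ be the space of real functions with finite norm $\|u\|_Y=\|\cosh(x/2)u\|_{H^1(\R)}$. A solution of \eqref{eq:main} is called a \emph{primary homoclinic orbit} if $\|u-u_0\|_Y\le\rho$. Here $\rho>0$ is a small constant independent of $\eps$, fixed in Lemma \ref{lem:unique}. The orbits constructed in \cite{BGP} are primary. In case (P), $\mu$ always denotes an arbitrary number with
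\[
0<\mu<\min\{1,r\}.
\]

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and either {\rm(P)} or {\rm(S)}. There is $\eps_0>0$ such that the set $\mathcal H$ of $\eps\in(0,\eps_0)$ for which \eqref{eq:main} has a primary homoclinic orbit is described as follows.
\begin{enumerate}
\item If $N=1$, then $\mathcal H$ is empty.
\item If $N\ge2$, then $\mathcal H$ accumulates at $0$. More precisely, there is $L$ such that every interval of length $L$ in $(1/\eps_0,\infty)$ contains $1/\eps$ for some $\eps\in\mathcal H$.
\item If $N=2$, then $\mathcal H=\{\eps_n\}_{n\ge n_0}$, with exactly one value for each $n$, and
\[
\frac{\alpha}{\eps_n}=\begin{cases}\pi(n-\frac12)-\varphi+\OO(n^{-\mu})&\text{in case {\rm(P)}},\\[2pt] \pi(n-\frac12)+\OO\big((\log n)^{-1/2}\big)&\text{in case {\rm(S)}},\end{cases}
\]
where $\varphi$ is the argument of the coefficient $c_j$ at $\alpha+ib$.
\end{enumerate}
For $\eps\in\mathcal H$ the orbit is unique up to translation. It has an even translate with $\|u-u_0\|_Y=\OO(\eps^2)$.
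\end{theorem}

For the equation of \cite{BGP} this gives uniqueness and a power saving in \eqref{eq:BGP}.

\begin{corollary}\label{cor:models}
Assume {\rm(H)}. In the following cases the small values of $\eps$ with a primary homoclinic orbit are exactly the terms of one sequence $\eps_n$.
\begin{enumerate}
\item For $f=u^2+2\gamma u^3$, $-\frac19<\gamma<0$, and $\alpha$ as in \eqref{eq:BGP},
\[
\eps_n=\frac{\alpha}{n\pi}\big[1+\OO(n^{-1-\mu})\big]\quad\text{for every }\mu<1 .
\]
\item For $f=u^3+3\gamma u^5$, $-\frac1{16}<\gamma<0$, and $\alpha=\frac12\cosh^{-1}\big((1+16\gamma)^{-1/2}\big)$,
\[
\eps_n=\frac{\alpha}{(n-\frac14)\pi}\big[1+\OO(n^{-1-\mu})\big]\quad\text{for every }\mu<\tfrac12 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The limiting orbits are $3(1+\sqrt{1+9\gamma}\cosh x)^{-1}$ and, up to sign, $2(1+\sqrt{1+16\gamma}\cosh2x)^{-1/2}$. Both have $N=2$. The coefficients at $\alpha+ib$ are $-i|\gamma|^{-1/2}$ and $e^{-i\pi/4}|4\gamma|^{-1/4}$, so $\varphi=-\pi/2$ and $\varphi=-\pi/4$.
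\end{proof}

Theorem \ref{thm:main} comes from an asymptotic formula for a scalar function $S$, which replaces the distance between the stable and unstable manifolds. We write $k=1/\eps$.

\begin{theorem}\label{thm:split}
Under the same assumptions there is a real $C^1$ function $S(k)$, defined for large $k$, such that \eqref{eq:main} has a primary homoclinic orbit if and only if $S(k)=0$. The orbit then has the properties stated at the end of Theorem \ref{thm:main}. In case {\rm(P)},
\begin{equation}\label{eq:SP}
S(k)=\frac{\Theta}{\Gamma(r)}\,k^{r+1}e^{-bk}\big[T(k)+R(k)\big],\qquad R(k)=\OO(k^{-\mu}),
\end{equation}
where $\Theta>0$ depends only on $p$ and $a(\cdot,0)$. In case {\rm(S)}, with a fixed sign,
\begin{equation}\label{eq:SS}
S(k)=\pm\frac{e^{-\pi k/2}}{\gamma\sqrt{\log k}}\big[\cos\alpha k+R(k)\big],\qquad R(k)=\OO\big((\log k)^{-1/2}\big).
\end{equation}
In both cases $R'(k)\to0$ as $k\to\infty$.
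\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $N=1$, then $T$ is a nonzero constant and (1) follows.

If $N=2$, the leading term in the bracket is $2|c_1|\cos(\alpha k+\varphi)$ or $\cos\alpha k$. Since $R$ and $R'$ tend to zero, $S$ has exactly one zero near each large zero of this cosine, and no other large zeros. The displacement is $\OO(|R|)$. This gives (3), and also (2) in case (S).

It remains to prove (2) in case (P). By \eqref{eq:cj} all the $c_j$ have the same modulus $c$. Hence the mean value $T_0$ of $T$ is $0$ or $\pm c$. Choose $j$ with $\alpha_j\neq0$. The almost periodic functions
\[
T_\pm(k)=T(k)\big[1\pm\cos(\alpha_jk+\arg c_j)\big]
\]
are not identically zero, and their mean values are $T_0\pm c$. If $T\ge0$, then $T_-\ge0$ has positive mean, although $T_0-c\le0$. If $T\le0$, then $T_+$ gives a contradiction in the same way. So $T$ takes both signs. By almost periodicity there are $L,d>0$ such that every interval of length $L$ contains a point with $T>d$ and a point with $T<-d$. By \eqref{eq:SP}, $S$ has a zero in every such interval far enough to the right.
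\end{proof}

\subsection{Exponentially small splitting in the Fourier variable}

The proof in \cite{BGP} follows Lazutkin's scheme. The invariant manifolds are continued to complex time and matched with solutions of an inner equation, and an auxiliary orbit links the two singularities. Two recent papers also work in complex time. Generalized standard maps whose limiting orbit has its nearest singularities on the imaginary axis are studied in \cite{BGM}. In \cite{BGLP}, complex matching and numerical computation are used to locate a sequence of zeros of the Stokes constant of a fifth-order KdV model as a function of a second parameter.

We do not use invariant manifolds. The starting point is the formal method of Akylas and Yang \cite{AY}: at frequencies $\xi$ of order $1/\eps$ the Fourier transform of the wave obeys a Volterra equation, and its pole at the resonant frequency gives the size of the tail. This Volterra equation is the Borel transform of the usual inner equation; compare \cite{PRG}. We justify the method, for any number of singularities, in five steps.
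\begin{enumerate}
\item Remove the resonance by subtracting a multiple $S$ of a fixed function, in the spirit of \cite{Beale,AT}. The result is a fixed point problem with a Fourier multiplier, as in \cite{FP}.
\item Invert the linearization at $u_0$ in spaces with the exact decay rate $e^{-b|\xi|}$. Distinct singularities interact only through compact operators (Lemma \ref{lem:linear}). This replaces the auxiliary orbit.
\item Solve the nonlinear problem for all frequencies at once (Theorem \ref{thm:outer}). The weights are modeled on those used in Borel summation \cite{Costin}.
\item Solve the Volterra equation (Theorem \ref{thm:inner}). Its kernel is positive, which gives $\Theta>0$. This extends the sign arguments for formal series in \cite{IP} and \cite[Appendix B]{BGP}.
\item Compare the two solutions up to the resonant frequency (Theorem \ref{thm:match}). Terms that mix different singularities oscillate and are of lower order.
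\end{enumerate}
In case (S) the last two steps are not needed, because the logarithms make the first approximation dominant.

\subsection{Applications and further directions}\label{sec:appl}

Traveling waves often satisfy an equation of the form
\begin{equation}\label{eq:disp}
\big(c-m(D)\big)U=d\,\nu^2\,n(D)f(U),\qquad d=-\tfrac12m''(0),\quad c=m(i\nu),
\end{equation}
where $\nu>0$ is a small decay rate. Suppose that $m(q)=m(0)$ has one positive root $q_*$. In Appendix \ref{app:models} we show, for the two models below, that $U(X)=u(\nu X)$ turns \eqref{eq:disp} into \eqref{eq:main} with (H) and $\eps=\nu/q_*+\OO(\nu^3)$.

The first model is the Fermi--Pasta--Ulam chain with second-neighbor coupling,
\[
\ddot y_j=\Delta_1\big(y+F(y)\big)_j+\chi\,\Delta_2y_j,\qquad \Delta_ly_j=y_{j+l}-2y_j+y_{j-l},\qquad -\tfrac29\le\chi<-\tfrac1{16}.
\]
Let $F(y)=d\nu^3f(y/\nu)$. The differential advance--delay equation for $y_j=\nu U(j-\sqrt c\,t)$ is \eqref{eq:disp} with
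\begin{equation}\label{eq:fpu}
n(q)=\frac{4\sin^2(q/2)}{q^2},\qquad m(q)=n(q)\big(1+4\chi\cos^2(q/2)\big),\qquad d=\frac{1+16\chi}{12}.
\end{equation}
For example, take $F(y)=d(\nu y^2+2\gamma y^3)$ with $-\frac19<\gamma<0$. By Corollary \ref{cor:models}, the chain has subsonic, exponentially localized traveling waves along a sequence $\nu_n\sim q_*\alpha/(n\pi)$. This realizes the mechanism of \cite{AMP} in an infinite-dimensional system.

The second model is the gravity--capillary Whitham equation with weak surface tension:
\begin{equation}\label{eq:whitham}
m(q)=\sqrt{(1+\beta q^2)\,q^{-1}\tanh q},\qquad 0<\beta<\tfrac13,\qquad n=1,\qquad f(u)=u^2 .
\end{equation}
Waves with ripples that are small beyond all orders were constructed in \cite{JW}. Here $N=1$, so for small $\nu$ there is no true solitary wave that is $Y$-close to the KdV soliton after scaling.

Our results say nothing about multi-pulse orbits. They also do not cover the diatomic chain with small mass ratio, for which a conjecture is made in \cite{BGP}. That problem is a system and is not of the form \eqref{eq:main}.

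\section{Details of the proof}\label{sec:details}

This section states the intermediate results and derives Theorem \ref{thm:split} from them. We use
\[
\wh u(\xi)=\frac1{2\pi}\int_\R u(x)e^{i\xi x}dx,\qquad\text{so that}\quad\wh{u_1u_2}=\wh u_1*\wh u_2,
\]
and we denote the inverse transform of $v$ by $\check v$. Put
\[
\br\xi=1+|\xi|,\quad \Sigma=\{|\Ip\xi|\le\tfrac12\},\quad K_0(\xi)=\frac1{1+\xi^2},\quad W^0_s(\xi)=\br\xi^{s-1}e^{-b|\xi|}.
\]
At a point $\xi\in\Sigma$, all weights are evaluated at $\Rp\xi$. Constants implied by $\lesssim$ are independent of $\eps$ and, unless stated otherwise, of the parameter $\kappa$ introduced below.

\subsection{The unperturbed solution}

Let $V=f'(u_0)$, $g_0=\wh{f(u_0)}=(1+\xi^2)\wh u_0$ and $\lambda=(r+1)(r+2)$. Note that $\lambda=0$ in case (S). In that case we also put $Z=(1+\gamma u_0^2)^{-1}$ and $V_2=Z\,(3u_0-\gamma f(u_0))$. The next lemma is proved in Appendix \ref{app:u0}.

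\begin{lemma}\label{lem:u0}
The numbers $b$ and $N$ are finite and positive. On $\Sigma$ we have $|g_0|\lesssim W^0_{r+2}$ and $|\wh V|\lesssim W_2^0$. As $\xi\to+\infty$,
\begin{equation}\label{eq:Vhat}
e^{b\xi}\wh V(\xi)=\lambda\xi\sum_je^{i\alpha_j\xi}+o(\xi).
\end{equation}
In case {\rm(P)}, \eqref{eq:cj} holds, $|\wh u_0|\lesssim W_r^0$ on $\Sigma$, and
\begin{equation}\label{eq:u0hat}
\wh u_0(\xi)=\frac{\xi^{r-1}e^{-b\xi}}{\Gamma(r)}\big[T(\xi)+\OO(\xi^{-r})\big].
\end{equation}
In case {\rm(S)}, on $\Sigma$,
\begin{equation}\label{eq:logs}
|g_0|+|\wh{Z-1}|+|\wh{Zu_0}|\lesssim\frac{W_1^0}{\sqrt{\log(2+|\xi|)}},\qquad |\wh V|+|\wh V_2|\lesssim\frac{W_2^0}{\log(2+|\xi|)},
\end{equation}
and, as $\xi\to+\infty$,
\begin{equation}\label{eq:g0S}
g_0(\xi)=\pm\frac{e^{-b\xi}}{\gamma\sqrt{\log\xi}}\big[\cos\alpha\xi+\OO\big((\log\xi)^{-1/2}\big)\big].
\end{equation}
\end{lemma}

\subsection{Reduction to a scalar equation}

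Equation \eqref{eq:main} says that $\wh u=K\wh{f(u)}$, where
\[
K(\xi)=\frac{a(\eps\xi,\eps^2)}{(1+\xi^2)(1-\eps^2\xi^2)}
\]
has poles at $\pm k$. The functions $\Phi^\pm(\xi)=\frac{k\pm\xi}{2k}e^{-(\xi\mp k)^2}$ equal $1$ at $\pm k$ and $0$ at $\mp k$. We define
\begin{equation}\label{eq:E}
\EE g=K\big(g-g(k)\Phi^+-g(-k)\Phi^-\big)-K_0g
\end{equation}
and consider the modified equation
\begin{equation}\label{eq:mod}
\wh u=(K_0+\EE)\wh{f(u)}.
\end{equation}

\begin{lemma}\label{lem:unique}
There are $\rho,\rho_1>0$ such that, for large $k$, equation \eqref{eq:mod} has at most one solution with $\|u-u_0\|_Y\le\rho_1$ and $\int uu_0'\,dx=0$. Every primary homoclinic orbit satisfies $\wh{f(u)}(\pm k)=0$ and has a translate which is such a solution.
\end{lemma}

\subsection{The outer scale}

Let $\kappa\ge1$ be a large constant and $\delta=\kappa\eps$. We take $\eps$ so small that $\delta\le\min\{\frac12,\frac b4\}$. For $s>0$ define
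\begin{gather*}
\ell(\xi)=\frac{\br\xi}{\br{\delta\xi}},\qquad \omega(\xi)=\Big(\frac{3b}4-\delta\Big)|\xi|+\frac b4\min\{|\xi|,k\},\\
w_s=\frac{\ell^{\,s-1}}{\br{\delta\xi}^{2}},\qquad W_s=w_se^{-\omega},\qquad J(\xi)=1+\frac1{\delta\br{|\xi|-k}} .
\end{gather*}
For $|\xi|\le k+1$, the weights $W_s$ and $W_s^0$ are comparable, with constants that depend on $\kappa$. The factor $J$ accounts for the poles of $K$.

\begin{theorem}\label{thm:outer}
If $\kappa$ is large and $\eps$ is small, then \eqref{eq:mod} has a real even solution with $\wh u=\wh u_0+v$ and $\wh{f(u)}=g_0+h$, where
\begin{equation}\label{eq:outer}
|v|\lesssim\eps^2JW_{r+2},\qquad |h|\lesssim\eps^2W_{r+4}\qquad\text{on }\Sigma .
\end{equation}
It satisfies $\|u-u_0\|_Y\lesssim\eps^2$ and does not depend on $\kappa$. The function
\[
S(k):=g_0(k)+h(k)
\]
is $C^1$, and on $[k-\frac18,k+\frac18]$,
\begin{equation}\label{eq:reg}
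|S|+|S'|+\operatorname{Lip}(S')\lesssim k^{r+1}e^{-bk}.
\end{equation}
\end{theorem}

Lemma \ref{lem:unique} and Theorem \ref{thm:outer} are proved in Section \ref{sec:outer}.

\subsection{The inner scale}

Consider case (P), where $pr=r+2$. The inner variable is $t=\eps\xi$. Let $\Ex$ denote the average over the simplex $\{\theta_i>0,\ \theta_1+\dots+\theta_p=1\}$ with respect to the probability density proportional to $\prod\theta_i^{r-1}$. Put $A(t)=a(t,0)/(1-t^2)$. The inner equation is
\begin{equation}\label{eq:inner}
G(t)=\Ex\prod_{i=1}^pA(t\theta_i)G(t\theta_i),\qquad0\le t\le1 .
\end{equation}

\begin{theorem}\label{thm:inner}
Equation \eqref{eq:inner} has a continuous positive solution on $[0,1]$ with $G(t)=1+\OO(t^2)$. In particular $\Theta:=G(1)>0$. The function $Q=AG-1$ satisfies
\begin{equation}\label{eq:Q}
|Q(t)|\lesssim\frac{t^2}{1-t},\qquad|Q'(t)|\lesssim\frac t{(1-t)^2},\qquad0<t<1.
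\end{equation}
\end{theorem}

\begin{theorem}\label{thm:match}
In case {\rm(P)}, $S(k)=\Theta g_0(k)+\OO(k^{r+1-\mu}e^{-bk})$.
\end{theorem}

\begin{theorem}\label{thm:sat}
In case {\rm(S)}, $S(k)=g_0(k)+\OO(e^{-bk}/\log k)$, and the right side of \eqref{eq:reg} can be replaced by $e^{-bk}/\sqrt{\log k}$.
\end{theorem}

These three theorems are proved in Sections \ref{sec:inner}, \ref{sec:match} and \ref{sec:sat}.

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:split}]
If $S(k)=0$, the even solution of Theorem \ref{thm:outer} satisfies $\wh u=K\wh{f(u)}$, so it is a primary homoclinic orbit. Conversely, by Lemma \ref{lem:unique}, a primary homoclinic orbit is a translate of that solution, and then $S(k)=0$.

Formula \eqref{eq:SP} follows from Theorem \ref{thm:match} and \eqref{eq:u0hat}. Formula \eqref{eq:SS} follows from Theorem \ref{thm:sat} and \eqref{eq:g0S}. By \eqref{eq:reg}, or by its improvement in Theorem \ref{thm:sat}, $R'$ is uniformly Lipschitz. Together with $R\to0$ this gives $R'\to0$.
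\end{proof}

\section{Weighted estimates}\label{sec:weights}

The function $\ell$ is nondecreasing in $|\xi|$, and $1\le\ell\le\min\{\br\xi,1/\delta\}$. Hence, for $s\le s'$,
\begin{equation}\label{eq:w1}
W_s\le W_{s'}\le\delta^{s-s'}W_s,\qquad\eps^2W_{s+2}\le\kappa^{-2}W_s,\qquad|K_0|W_{s+2}\lesssim W_s .
\end{equation}
We have $w_s(\xi+\eta)\le\br\eta^Cw_s(\xi)$ and
\[
W_s/W_s^0=\br{\delta\xi}^{-s-1}e^{\delta|\xi|+\frac b4(|\xi|-k)_+}\gtrsim\br{\delta\xi}.
\]
It follows that, for $0\le\xi\le\eta$,
\begin{equation}\label{eq:w2}
\frac{W_s(\xi)}{W_s^0(\xi)}\lesssim\frac{W_s(\eta)}{W_s^0(\eta)},\qquad W_s(\eta)\lesssim e^{-b(\eta-\xi)/4}W_s(\xi).
\end{equation}
Let $J_0=1+k/\br{|\xi|-k}$. Then $J\le J_0\le\kappa J$. Also $J_0\le3$ for $|\xi|\le k/2$, while $\kappa\le2\delta|\xi|$ for $|\xi|\ge k/2$. Therefore
\begin{equation}\label{eq:w3}
J_0\lesssim\br\xi,\qquad J_0W_s^0\lesssim JW_s,\qquad\eps^2J_0W_{s+2}\le\kappa^{-1}JW_s .
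\end{equation}
The next lemma shows that convolution removes the factor $J$.

\begin{lemma}\label{lem:conv}
Let $q\ge2$, $s_i>0$ and $\beta_i\ge0$. Assume that $s\ge s_1+\dots+s_q$ and that $s>s_i+\beta_i$ for every $i$. Then, for real $\xi$,
\[
\int_{\eta_1+\dots+\eta_q=\xi}\br{D_1}\prod_{i=1}^q\big(J^{\beta_i}W_{s_i}\big)(\eta_i)\,d\eta\lesssim W_s(\xi),\qquad D_1=\sum_i|\eta_i|-|\xi| .
\]
\end{lemma}

\begin{proof}
Put $U_s=w_se^{-b|\xi|/4}$. We first show that
\begin{equation}\label{eq:UU}
U_s*U_{s'}\lesssim U_{s+s'}\qquad(s,s'>0).
\end{equation}
Let $\xi\ge0$. For $0\le\eta\le\xi/2$ we have $w_{s'}(\xi-\eta)\lesssim w_{s'}(\xi)$. Moreover $\int_0^\xi w_s\lesssim\ell(\xi)^s$, because $\ell'=(1-\delta)\br{\delta\xi}^{-2}$. For $\eta<0$ the integrand $U_s(\eta)U_{s'}(\xi-\eta)$ is at most $\br\eta^Ce^{-b|\eta|/2}U_{s'}(\xi)$. The range $\eta\ge\xi/2$ is symmetric, so \eqref{eq:UU} holds.

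Next let $D_2=\sum_i\min\{|\eta_i|,k\}-\min\{|\xi|,k\}\ge0$. Then
\begin{equation}\label{eq:defect}
\sum_i\omega(\eta_i)-\omega(\xi)\ge\frac b2D_1+\frac b4D_2 .
\end{equation}
With $R_i=\sum_{l\ne i}|\eta_l|$ we have $D_2\ge\min\{|\eta_i|,k\}+\min\{R_i,k\}-k$. Hence $\br{\min\{R_i,k\}}\le\br{D_2}\br{|\eta_i|-k}$. If $|\eta_i|\le k/2$, then $J(\eta_i)\le3$. Otherwise $1/\delta\le3\ell(\eta_i)$. Since $\delta k\ge1$, in both cases
\[
J(\eta_i)\lesssim\br{D_2}\Big(1+\frac{\ell(\eta_i)}{\br{R_i}}\Big).
\]
It suffices to treat the region where $|\eta_1|$ is the largest of the $|\eta_i|$. There $J(\eta_i)\lesssim\br{D_2}$ for $i\ge2$, and $\br{R_1}\ge\ell(\xi-\eta_1)$. By \eqref{eq:defect} the integrand is at most a constant times
\[
e^{-\omega(\xi)+b|\xi|/4}\Big(1+\frac{\ell(\eta_1)^{\beta_1}}{\ell(\xi-\eta_1)^{\beta_1}}\Big)\prod_iU_{s_i}(\eta_i).
\]
By \eqref{eq:UU}, $U_{s_2}*\dots*U_{s_q}\lesssim U_{s-s_1}$. What remains is
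\[
e^{-\omega(\xi)+b|\xi|/4}\big(U_{s_1}*U_{s-s_1}+U_{s_1+\beta_1}*U_{s-s_1-\beta_1}\big)(\xi)\lesssim W_s(\xi).\qedhere
\]
\end{proof}

Let $X_s$ be the Banach space of even functions, continuous on $\Sigma$ and analytic inside, with norm $\|h\|_s=\sup_\Sigma|h|/W_s$. Lemma \ref{lem:conv} also bounds convolutions at $\xi\in\Sigma$: one puts the imaginary part of $\xi$ in one factor. Define
\[
\TT y=\wh V*(K_0y).
\]
The following lemma is proved in Appendix \ref{app:linear}.

\begin{lemma}\label{lem:linear}
The operator $I-\TT$ is invertible on even functions in $L^2(\R)$, and
\[
(I-\TT)^{-1}y(\xi)=y(\xi)+\int_0^\infty\mathcal R(\xi,\eta)y(\eta)\,d\eta,\qquad\xi\ge0 .
\]
The kernel satisfies $|\mathcal R(\xi,\eta)|\lesssim\br\eta^{-1}$ for $\eta\ge\xi$. For $s>r+3$,
\begin{equation}\label{eq:schur}
\int_0^\infty|\mathcal R(\xi,\eta)|W_s(\eta)\,d\eta\lesssim W_s(\xi),
\end{equation}
and $\|(I-\TT)^{-1}y\|_s\lesssim\|y\|_s$ for $y\in X_s$.
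\end{lemma}

\section{The solution of the modified equation}\label{sec:outer}

\subsection{The fixed point approach}

To control the dependence on $k$, we keep the weights fixed and allow a larger family of multipliers:
\[
K(\xi)=\frac{1+B(\xi)}{(1+\xi^2)(1-\xi^2/z^2)} .
\]
Here $z$ is complex with $|z-k|<\frac14$. The function $B$ is even, continuous on $\Sigma$ and analytic inside, with
\[
\|B\|:=\sup_\Sigma\frac{|B(\xi)|}{\eps^2\br\xi^2\br{\eps\xi}^2}<2C_0 .
\]
In \eqref{eq:E} and in $\Phi^\pm$ we replace $k$ by $z$. For real $z$, equation \eqref{eq:main} with parameter $1/z$ corresponds to $B_z(\xi)=a(\xi/z,z^{-2})-1$. By (H), including the evenness of $a$, we can fix $C_0$ independent of $k$ so that $B_z$, $\partial_zB_z$ and $\partial_z^2B_z$ have norm at most $C_0$.

Outside the discs $|\xi\mp z|<\frac14$, which lie in $\Sigma$,
\begin{equation}\label{eq:KK0}
|K-K_0|=\frac{|B+\xi^2/z^2|}{|1+\xi^2|\,|1-\xi^2/z^2|}\lesssim\eps^2J_0 .
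\end{equation}
Let $W$ be $W_s$ or $W_s^0$, and let $g$ be even and analytic with $|g|\le W$ on $\Sigma$. Put $\Phi=\Phi^++\Phi^-$. Since $\log W$ is uniformly Lipschitz,
\begin{equation}\label{eq:bump}
|g(z)\Phi(\xi)|\lesssim e^{-(|\xi|-k)^2/2}W(\xi),\qquad |K_0(\xi)|e^{-(|\xi|-k)^2/4}\lesssim\eps^2 .
\end{equation}
Now write $\EE g=(K-K_0)(g-g(z)\Phi)-K_0g(z)\Phi$. This function is analytic at $\pm z$. We use \eqref{eq:KK0} outside the two discs and the maximum principle inside them, and obtain $|\EE g|\lesssim\eps^2J_0W$. By \eqref{eq:w3},
\begin{equation}\label{eq:Ebounds}
|\EE g_0|\lesssim\eps^2JW_{r+2},\qquad|\EE h|\lesssim\kappa^{-1}\|h\|_{r+4}\,JW_{r+2}.
\end{equation}

With $\wh u=\wh u_0+v$ and $\wh{f(u)}=g_0+h$, equation \eqref{eq:mod} becomes
\begin{equation}\label{eq:system}
v=v[h]:=K_0h+\EE(g_0+h),\qquad h=\wh V*v+\NN(v,h).
\end{equation}
In case (P), $\NN=\NN(v)$ is a linear combination of convolutions of at most $p$ factors. Each factor is $\wh u_0$ or $v$, and at least two are $v$. In case (S) we expand the identity $(1+\gamma u^2)f(u)=u^3$ and multiply by $Z$. This shows that $\NN(v,h)$ is the Fourier transform of
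\begin{equation}\label{eq:NS}
V_2\check v^2+Z\check v^3-2\gamma Zu_0\,\check v\check h-\gamma Z\check v^2\check h .
\end{equation}
We look for a fixed point in $X_{r+4}$ of
\[
\mathcal F(h)=(I-\TT)^{-1}\big[\wh V*\EE(g_0+h)+\NN(v[h],h)\big].
\]

\subsection{Proof of Theorem \ref{thm:outer}}

Let $h_1,h_2$ lie in the ball of radius $M\eps^2$ of $X_{r+4}$, and put $v_i=v[h_i]$. By \eqref{eq:w1} and \eqref{eq:Ebounds},
\[
|v_i|\lesssim(1+M)\eps^2JW_{r+2},\qquad|v_1-v_2|\lesssim\|h_1-h_2\|_{r+4}JW_{r+2}.
\]
We claim that
\begin{equation}\label{eq:Nlip}
\|\NN(v_1,h_1)-\NN(v_2,h_2)\|_{r+4}\le C_M\kappa^{-2}\|h_1-h_2\|_{r+4}.
\end{equation}

In case (P), each term of the difference has one factor $v_1-v_2$ and at most $p-1$ other factors. These are bounded by $C_MJW_r$. At least one of them is some $v_i$, which is bounded by $C_M\kappa^{-2}JW_r$. Since $r+2+(p-1)r=r+4$, Lemma \ref{lem:conv} gives \eqref{eq:Nlip}.

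In case (S), the weight of $v_i$ is $JW_1$ and that of $h_i$ is $W_3$. Write $Z=1+(Z-1)$ and use \eqref{eq:logs}. By Lemma \ref{lem:conv}, the four terms of \eqref{eq:NS} contribute at most $C_M\|h_1-h_2\|_3$ times
\[
\eps^2W_4,\qquad\eps^4W_4,\qquad\eps^2W_5,\qquad\eps^4W_6 .
\]
Each of these is at most $\kappa^{-2}W_3$, so \eqref{eq:Nlip} holds again.

Lemma \ref{lem:conv} also gives $W_2*(JW_{r+2})\lesssim W_{r+4}$. With \eqref{eq:Ebounds} and Lemma \ref{lem:linear}, the same estimates yield $\|\mathcal F(0)\|_{r+4}\le C_1\eps^2$, where $C_1$ is independent of $\kappa$ and $M$. The Lipschitz constant of $\mathcal F$ on the ball is at most $C\kappa^{-1}+C_M\kappa^{-2}$. Take $M=2C_1$ and then $\kappa$ large. Then $\mathcal F$ is a contraction of the ball, and its fixed point satisfies \eqref{eq:outer}, uniformly in $(z,B)$.

For real $z$ and $B=B_z$, the map $\mathcal F$ preserves functions that are real on $\R$. So $u=u_0+\check v$ is real and even, and it solves \eqref{eq:mod} with parameter $z$. By the Paley--Wiener theorem, $\|\check v\|_Y$ is equivalent to the norm of $(1+i\xi)v$ in the Hardy space $H^2$ of $\Sigma$. Thus $\|u-u_0\|_Y\lesssim\eps^2$. By Lemma \ref{lem:unique}, $u$ does not depend on the values of $\kappa$ and $k$ used in the weights.

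Finally, fix $\kappa$. The map $\mathcal F$ is holomorphic in $(h,z,B)$, so the fixed point is holomorphic in $(z,B)$. The same holds for $\mathbf S(z,B)=g_0(z)+h(z)$, and $|\mathbf S|\lesssim k^{r+1}e^{-bk}$ by \eqref{eq:outer}. Cauchy's estimates give the same bound for the first and second derivatives of $\mathbf S$ when $|z-k|\le\frac18$ and $\|B\|\le C_0$. Since $S(z)=\mathbf S(z,B_z)$ for real $z$, we obtain \eqref{eq:reg}. \qed

\subsection{Proof of Lemma \ref{lem:unique}}

For $y\in Y$ we have $|\wh y(\pm k)|\lesssim\eps\|y'\|_{L^1}\lesssim\eps\|y\|_Y$. The inverse transforms of $\Phi^\pm$ and $K_0\Phi^\pm$ have $Y$-norms $\OO(k)$ and $\OO(\eps)$. On the lines $\Ip\xi=\pm\frac12$, \eqref{eq:KK0} gives $|K-K_0|\lesssim\eps$. Hence $\EE$ acts on $Y$ with norm $\OO(\eps)$.

Let $y$ be the difference of two solutions as in the statement. Since $f$ is smooth on $\R$,
\[
\|(I-K_0(D)V)y\|_Y\lesssim(\rho_1+\eps)\|y\|_Y .
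\]
The operator $K_0(D)V$ is compact on $Y$, and the kernel of $I-K_0(D)V$ is spanned by $u_0'$. So $I-K_0(D)V$ is bounded below on the subspace $\int yu_0'\,dx=0$. Thus $y=0$ if $\rho_1$ and $\eps$ are small.

Let $u$ be a primary homoclinic orbit. Evaluate the Fourier transform of \eqref{eq:main} at $\pm k$. Since $a(\pm1,\eps^2)\ne0$, we get $\wh{f(u)}(\pm k)=0$. Hence every translate of $u$ solves \eqref{eq:mod}. The continuous function
\[
\tau\mapsto\int u(x+\tau)u_0'(x)\,dx=\tau\|u_0'\|_{L^2}^2+\OO(\tau^2+\rho)
\]
has a zero $\tau=\OO(\rho)$. For this $\tau$ we have $\|u(\cdot+\tau)-u_0\|_Y\le C\rho\le\rho_1$, if $\rho$ is small. \qed

\section{The inner equation}\label{sec:inner}

We prove Theorem \ref{thm:inner}. Put $\Pi(\theta)=\prod_l(1-\theta_l)^{-1}$. We shall use that
\begin{equation}\label{eq:integrable}
\Ex\big[\theta_i^{-\mu}\,\Pi(\theta)\big]<\infty .
\end{equation}
Indeed, $\theta_i^{r-1-\mu}$ is integrable, and $\Pi$ is unbounded only near the vertices. Near the vertex $\theta_l=1$, use $\tau=1-\theta_l$ as a radial variable. The radial integrand is $\OO(\tau^{(p-1)r-2-\mu})=\OO(\tau^{-\mu})$, and $\mu<1$.

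Let $\Omega$ be the closed rhombus with vertices $0$, $1$ and $\frac12\pm i\varsigma$, where $0<\varsigma<\min\{t_0,\frac12\}$. For $t\in\Omega$ and $0\le\theta\le1$ we have $t\theta\in\Omega$ and $|1-t\theta|\ge1-\theta$. Also $|A(t)-1|\lesssim|t|^2/|1-t|$. With $H=G-1$ and $Q=A-1+AH$, equation \eqref{eq:inner} reads
\begin{equation}\label{eq:H}
H(t)=p\,\Ex H(t\theta_1)+p\,\Ex(A-1)(t\theta_1)+p\,\Ex\big((A-1)H\big)(t\theta_1)+\sum_{m=2}^p\binom pm\Ex\prod_{i\le m}Q(t\theta_i).
\end{equation}
We work with functions that are continuous on $\Omega$, analytic inside and real on $[0,1]$. The norm is $\sup|H(t)|\,|t|^{-2}e^{-\varkappa|t|^2}$, where $\varkappa$ is large. By \eqref{eq:integrable} and dominated convergence, the right side of \eqref{eq:H} preserves this space.

The first term is a linear operator of norm at most $p\,\Ex\theta_1^2=\frac{r+1}{r+3}<1$. The second term is bounded independently of $\varkappa$. On a ball of radius $M$, the size and the Lipschitz constant of the remaining terms are at most
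\[
C_M\,\Ex\Big[\Pi(\theta)\sup_{t\in\Omega}|t|^2e^{-\varkappa|t|^2(1-\sum\theta_i^2)}\Big]\le C_M\,\Ex\Big[\Pi(\theta)\min\Big\{1,\frac1{\varkappa(1-\sum\theta_i^2)}\Big\}\Big].
\]
This tends to $0$ as $\varkappa\to\infty$. Choosing first $M$ and then $\varkappa$ large, we obtain a contraction of the ball.

The fixed point satisfies $|H|\lesssim|t|^2$ and $|Q|\lesssim|t|^2/|1-t|$ on $\Omega$. Cauchy's estimate on a disc of radius comparable to $t(1-t)$ completes \eqref{eq:Q}. If $G$ had a first zero $t_1\in(0,1]$, the right side of \eqref{eq:inner} would be positive at $t_1$, because $A>0$ on $[0,1)$. Hence $G>0$ on $[0,1]$. \qed

\section{Matching up to the resonant frequency}\label{sec:match}

We prove Theorem \ref{thm:match}. All frequencies in this section are real. The approximate solution is
\[
h_*=g_0\,\big(G(\eps|\xi|)-1\big)\mathbf 1_{|\xi|\le k},\qquad v_*=\wh u_0\,Q_k,\qquad Q_k(\xi)=Q(\eps|\xi|)\mathbf 1_{|\xi|\le k-1}.
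\]
By \eqref{eq:Q}, $|Q_k|\lesssim\eps^2\xi^2J_0$. By \eqref{eq:w3}, $v_*$ and $h_*$ satisfy the bounds \eqref{eq:outer} on $\R$.

Errors are measured with the weight
\[
\wt W_s=\Lambda J^{1+\mu}W_{s-\mu},\qquad\Lambda(\eta)=1+\operatorname{dist}(\eta,[0,k]).
\]
If $\eta_1+\dots+\eta_q=\xi\in[0,k]$, then $\Lambda(\eta_i)\le\br{D_1}$. So for $\xi\in[0,k]$, Lemma \ref{lem:conv} allows one factor with weight $\wt W_s$. Since $\ell\le\br\eta$ and $\ell\le1/\delta\le J\br{|\eta|-k}$, we have
\begin{equation}\label{eq:ends}
JW_s\le\min\{\br\eta,\br{|\eta|-k}\}\,J^{1+\mu}W_{s-\mu}.
\end{equation}
In particular $JW_s\lesssim\wt W_s$ outside $[C,k-C]$, for any fixed $C$.

\subsection{The residual}

\begin{lemma}\label{lem:res}
The function $\varrho=\wh V*v_*+\NN(v_*)-h_*$ satisfies $|\varrho|\le C_\kappa\eps^2W_{r+4-\mu}$ on $[0,k]$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\kappa$. Call a term \emph{negligible} if it obeys the asserted bound. We have
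\[
\wh V*v_*+\NN(v_*)=\sum_{q=2}^pf_q\big[(\wh u_0+v_*)^{*q}-\wh u_0^{*q}\big].
\]
This is a sum of convolutions in which each factor is bounded by $JW_r$ or by $\eps^2JW_{r+2}$, and at least one factor is of the second kind. By \eqref{eq:w1}, all but one of the factors of the second kind may be treated as factors of the first kind. We apply Lemma \ref{lem:conv} with $s=r+4-\mu$ and use $\mu<\min\{1,r\}$. It shows that such a convolution is negligible in two situations:
\begin{itemize}
\item it has $q<p$ factors;
\item one factor obeys the improved bound $\wt W_r$ or $\eps^2\wt W_{r+2}$, according to its kind.
\end{itemize}

\emph{Step 1: leading parts.} Only $q=p$ remains. Put
\[
\phi_0(\eta)=\frac{\eta^{r-1}}{\Gamma(r)}\mathbf 1_{\eta\ge1},\qquad\phi_1=\phi_0Q_k .
\]
By Lemma \ref{lem:u0}, $|\wh u_0-e^{-b\eta}T\phi_0|\lesssim\Lambda W^0_{r-\mu}$ on $\R$. Hence $|v_*-e^{-b\eta}T\phi_1|\lesssim\eps^2\wt W_{r+2}$. Up to negligible terms we may therefore replace $\wh u_0$ and $v_*$, one factor at a time, by $e^{-b\eta}T\phi_0$ and $e^{-b\eta}T\phi_1$. Expanding each $T$, we obtain a linear combination of the integrals
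\begin{equation}\label{eq:osc}
\int_{\eta_1+\dots+\eta_p=\xi}\ \prod_{l=1}^pe^{(i\alpha_{j_l}-b)\eta_l}\phi_{m_l}(\eta_l)\,d\eta,\qquad m_l\in\{0,1\}\text{ not all zero}.
\end{equation}

\emph{Step 2: different singularities.} Suppose that the $j_l$ are not all equal, say $j_1\neq j_2$. Let $\tau=\pi/(\alpha_{j_1}-\alpha_{j_2})$. The substitution $(\eta_1,\eta_2)\to(\eta_1+\tau,\eta_2-\tau)$ changes the sign of the product of exponentials. So twice the integral \eqref{eq:osc} equals the same integral with $\phi_{m_1}(\eta_1)\phi_{m_2}(\eta_2)$ replaced by
\[
\big[\phi_{m_1}(\eta_1)-\phi_{m_1}(\eta_1+\tau)\big]\phi_{m_2}(\eta_2)+\phi_{m_1}(\eta_1+\tau)\big[\phi_{m_2}(\eta_2)-\phi_{m_2}(\eta_2-\tau)\big].
\]
The shifted functions obey the same bounds as the original ones. We claim that the differences, multiplied by $e^{-b\eta}$, obey the improved bounds. Outside $[C,k-C]$, where $C=|\tau|+2$, this follows from \eqref{eq:ends}. Inside, we use the mean value theorem. By \eqref{eq:Q} and $J_0\lesssim\br\eta$, on $(1,k-1)$ we have
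\[
|\phi_0'|\lesssim\eta^{r-1-\mu},\qquad|\phi_1'|\lesssim\eps^2J_0^2\,\eta^r\lesssim\eps^2J^{1+\mu}\eta^{r+1-\mu}.
\]
This proves the claim, so these integrals are negligible.

\emph{Step 3: a single singularity.} Collect the terms in which every $j_l$ equals $j$, and substitute $\eta_l=\xi\theta_l$. Without the cutoffs in $\phi_0$ and $Q_k$, Dirichlet's integral, \eqref{eq:inner} and \eqref{eq:cj} would give exactly
\[
f_pc_j^p\,e^{i\xi x_j}\frac{\xi^{r+1}}{\Gamma(r+2)}\Ex\Big[\prod_l\big(1+Q(\eps\xi\theta_l)\big)-1\Big]=c_je^{i\xi x_j}\frac{\xi^{r+1}}{\Gamma(r)}\big(G(\eps\xi)-1\big).
\]
The cutoffs act only where some $\eta_l<1$, because $\eta_l>k-1$ forces the other variables to be less than $1$. By \eqref{eq:Q} and \eqref{eq:integrable}, their effect is at most a constant times
\[
\xi^{r+1}e^{-b\xi}(\eps\xi)^2\sum_l\Ex\big[(\xi\theta_l)^{-\mu}\Pi(\theta)\big]\lesssim\eps^2W^0_{r+4-\mu}.
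\]
The sum of the main terms over $j$ is $\xi^{r+1}e^{-b\xi}T(\xi)(G(\eps\xi)-1)/\Gamma(r)$. By \eqref{eq:u0hat} and $G-1=\OO(t^2)$, it differs from $h_*$ by a negligible term.
\end{proof}

\subsection{The matching error}

Put $\Delta h=h-h_*$, $\Delta v=v-v_*$ and
\[
\mathbf m=\sup_{|\xi|\le k}\frac{|\Delta h(\xi)|}{W_{r+4-\mu}(\xi)}<\infty .
\]
For $|\xi|\le k-1$ we have $\wh u_0+v_*=K_0A(\eps\xi)(g_0+h_*)$. Therefore
\[
\Delta v-K_0\Delta h=(K-K_0)\Delta h+\big(K-K_0A(\eps\xi)\big)(g_0+h_*)-KS(k)\Phi .
\]
We bound the three terms in turn.
\begin{itemize}
\item The first is at most $C\kappa^{-1}\mathbf mJW_{r+2-\mu}$, by \eqref{eq:KK0} and \eqref{eq:w3}.
\item The second is at most $C\eps^2JW_r$, because $|K-K_0A|\lesssim\eps^2J_0K_0$ by (H).
\item The third is at most $C_\kappa\eps^2\wt W_{r+2}$, by \eqref{eq:KK0}, \eqref{eq:bump} and \eqref{eq:ends}.
\end{itemize}
For $|\xi|>k-1$, \eqref{eq:outer} and \eqref{eq:ends} give $|\Delta v|+|K_0\Delta h|\lesssim\eps^2\wt W_{r+2}$. So on all of $\R$,
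\begin{align*}
|\Delta v-K_0\Delta h|&\le C\kappa^{-1}\mathbf m\,JW_{r+2-\mu}+C_\kappa\eps^2\wt W_{r+2},\\
|\Delta v|&\le C\,\mathbf m\,JW_{r+2-\mu}+C_\kappa\eps^2\wt W_{r+2}.
\end{align*}

By \eqref{eq:system}, the even function $y=(I-\TT)\Delta h$ equals
\[
y=\wh V*(\Delta v-K_0\Delta h)+\NN(v)-\NN(v_*)+\varrho .
\]
As in the proof of \eqref{eq:Nlip}, each term of $\NN(v)-\NN(v_*)$ contains $\Delta v$ and a factor bounded by $C\kappa^{-2}JW_r$. Lemmas \ref{lem:conv} and \ref{lem:res} give
\[
|y|\le(C\kappa^{-1}\mathbf m+C_\kappa\eps^2)W_{r+4-\mu}\qquad\text{on }[0,k].
\]
On $(k,\infty)$ we only use $|y|\lesssim\eps^2W_{r+4}$, which follows from $|\Delta h|\lesssim\eps^2W_{r+4}$. By Lemma \ref{lem:linear} and \eqref{eq:w2}, this part of $y$ contributes to $\Delta h(\xi)$, $0\le\xi\le k$, at most
\[
C\eps^2\int_k^\infty\br\eta^{-1}W_{r+4}(\eta)\,d\eta\lesssim\eps^2W_{r+3}(k)\lesssim\eps^2W_{r+4-\mu}(\xi).
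\]
For the other part we use \eqref{eq:schur} with $s=r+4-\mu>r+3$. We obtain
\[
\mathbf m\le C\kappa^{-1}\mathbf m+C_\kappa\eps^2,
\]
with $C$ independent of $\kappa$. Fix $\kappa\ge2C$. Then $\mathbf m=\OO(\eps^2)$, and
\[
|S(k)-\Theta g_0(k)|=|\Delta h(k)|\le\mathbf m\,W_{r+4-\mu}(k)=\OO(k^{r+1-\mu}e^{-bk}).
\]
This proves Theorem \ref{thm:match}. \qed

\section{The saturable nonlinearity}\label{sec:sat}

We prove Theorem \ref{thm:sat}. Fix $\kappa$ and consider the solution $(v,h)$ of \eqref{eq:system} for any admissible $(z,B)$. By \eqref{eq:outer}, $|v|\lesssim\eps^2JW_1$ and $|h|\lesssim\eps^2W_3$.

Treating $\br\xi\ge\sqrt k$ and $\br\xi<\sqrt k$ separately, and using $\ell\le k$, we find for $0<\vartheta\le1$ and $s\ge1$ that
\[
\frac{W_s}{\log^\vartheta(2+|\xi|)}\lesssim\frac{k^{1/4}}{\log^\vartheta k}W_{s-1/4}.
\]
We insert this in \eqref{eq:logs} and apply Lemma \ref{lem:conv}:
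\[
|\wh V*v|\lesssim\frac{k^{1/4}\eps^2}{\log k}W_{11/4},\qquad|\wh{Zu_0}*v*h|\lesssim\frac{k^{1/4}\eps^4}{\sqrt{\log k}}W_{19/4}\lesssim\frac{k^{1/4}\eps^2}{\sqrt{\log k}}W_{11/4}.
\]
The transforms of the other three terms of \eqref{eq:NS} are $\OO(\eps^4W_4+\eps^6W_6)=\OO(\eps^3W_3)$. Hence
\[
|h|\lesssim k^{1/4}\eps^2(\log k)^{-1/2}W_{11/4}.
\]
Using this bound once more in $\wh{Zu_0}*v*h$, we get $|h|\lesssim k^{1/2}\eps^2(\log k)^{-1}W_{5/2}$ on $\Sigma$. At $\xi=z$ this reads
\[
|\mathbf S(z,B)-g_0(z)|\lesssim e^{-bk}/\log k .
\]
This is the first assertion. With \eqref{eq:logs} it also gives $|\mathbf S|\lesssim e^{-bk}/\sqrt{\log k}$. The second assertion then follows from Cauchy's estimates, as in the proof of \eqref{eq:reg}. \qed

\appendix

\section{Proof of Lemma \ref{lem:u0}}\label{app:u0}

Let $F'=f$ and $F(0)=0$. For large $x$ we have $u_0'=-u_0\sqrt{1-2F(u_0)/u_0^2}$. Integration shows that $u_0$ is a convergent power series in $e^{-x}$ without constant term. So for large $|\Rp x|$, the function $u_0$ is analytic, $2\pi i$-periodic and $\OO(e^{-|\Rp x|})$. In particular $b>0$. If $b=\infty$, then $u_0$ is entire, bounded and decaying, hence zero. Thus $b<\infty$. We write $\zeta=i(x-x_j)$ near a singularity $x_j$.

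\emph{Singularities in case {\rm(P)}.} Let $\Ip x_*=b$. Suppose that $u_0$ is bounded along a sequence in the strip that tends to $x_*$. Then so is $u_0'$, since $(u_0')^2=u_0^2-2F(u_0)$, and Cauchy's existence theorem continues $u_0$ to a disc about $x_*$.

Otherwise $y=1/u_0\to0$ as $x\to x_*$ in the strip. We have $(y')^2=y^{3-p}P(y)$, where $P$ is a polynomial with $P(0)\ne0$. Integration in a half-disc gives $y^{1/r}\Psi(y)=i(x-x_*)$, with $\Psi$ analytic and $\Psi(0)\neq0$. Raise this to the power $r$ and apply the inverse function theorem. With $\zeta=i(x-x_*)$ we obtain
\[
u_0=\zeta^{-r}\psi(\zeta^r),\qquad\psi\text{ analytic at }0,\quad\psi(0)\ne0 .
\]
This formula continues $u_0$ to a disc cut vertically above $x_*$. So the singularities on $\Ip x=b$ are isolated, hence finite in number. There is at least one, by the maximality of $b$. Moreover $u_0$ is analytic in a slightly wider strip with vertical cuts. The leading terms of \eqref{eq:limit} give \eqref{eq:cj}, and
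\begin{equation}\label{eq:localP}
u_0=c_j\zeta^{-r}+\OO(1),\qquad V=\lambda\zeta^{-2}+\OO(|\zeta|^{r-2}),
\end{equation}
because $pr(r+1)=\lambda$. The symmetry of the $x_j$ and $c_j$ comes from $u_0(-\bar x)=\overline{u_0(x)}$.

\emph{Singularities in case {\rm(S)}.} We use \cite[Theorems 1.1 and 2.2]{AKLP}. They concern $U(X)=\sqrt\gamma\,u_0(\sqrt{\theta-1}\,X)$, which solves $U''+U-\theta U/(1+U^2)=0$ with $\theta=1/(1-\gamma)$. In our variables they state the following. There is $\alpha>0$ such that $u_0$ is analytic in the strip $0\le\Ip x<\pi$, cut vertically above the points $\pm\alpha+i\pi/2$. At each of these points,
\[
u_0=u_*\pm\gamma^{-1}\zeta\sqrt{\log(1/\zeta)}\,\Big[1+\OO\Big(\frac{\log|\log|\zeta||}{|\log|\zeta||}\Big)\Big],\qquad\gamma u_*^2=-1 .
\]
At regular points $1+\gamma u_0^2\ne0$, since $(1+\gamma u_0^2)(u_0-u_0'')=u_0^3$. The residue of $f$ at $u_*$ is $-1/(2\gamma^2)$. Hence
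\begin{equation}\label{eq:localS}
f(u_0)=\pm\frac1{2\gamma\zeta\sqrt{\log(1/\zeta)}}+\OO\Big(\frac1{|\zeta|\,|\log|\zeta||}\Big).
\end{equation}
By symmetry the sign is the same at both points. Also $Z-1$ and $Zu_0$ are $\OO(|\zeta|^{-1}|\log|\zeta||^{-1/2})$, while $V$ and $V_2$ are $\OO(|\zeta|^{-2}|\log|\zeta||^{-1})$.

\emph{Fourier transforms.} All the functions to be transformed are $\OO(e^{-|\Rp x|})$. Their transforms are therefore even, analytic and bounded on $\Sigma$. Let $\xi\in\Sigma$ with $\Rp\xi$ large. Move the contour to a line $\Ip x=b'$ slightly above $b$, with a notch around each $x_j$. The notch consists of segments of the rays $\arg\zeta=\pm3\pi/4$ and the arc $|\zeta|=1/\Rp\xi$, $|\arg\zeta|\le3\pi/4$.

The horizontal parts contribute $\OO(e^{-b'\Rp\xi})$. On a notch, $e^{i\xi x}=e^{i\xi x_j}e^{\xi\zeta}$ and $|\log|\zeta||^{-1}\lesssim\br{\xi\zeta}/\log|\xi|$. So for $s,\vartheta\ge0$, a term $\OO(|\zeta|^{-s}|\log|\zeta||^{-\vartheta})$ contributes
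\[
\OO\big(|\xi|^{s-1}(\log|\xi|)^{-\vartheta}e^{-b\Rp\xi}\big).
\]
This proves all the upper bounds, and \eqref{eq:Vhat} in case (S).

For real $\xi$, Hankel's formula shows that $\zeta^{-s}$ contributes $e^{i\xi x_j}\xi^{s-1}/\Gamma(s)$, up to an exponentially smaller term. With \eqref{eq:localP} this gives \eqref{eq:Vhat} and \eqref{eq:u0hat} in case (P). Finally, on a notch,
\[
(\log(1/\zeta))^{-1/2}=(\log\xi)^{-1/2}\big[1+\OO(\br{\xi\zeta}/\log\xi)\big],
\]
so \eqref{eq:localS} gives \eqref{eq:g0S}. \qed

\section{Proof of Lemma \ref{lem:linear}}\label{app:linear}

The operator $\mathcal L=1-\partial_x^2-V$ has essential spectrum $[1,\infty)$, and its kernel is spanned by the odd function $u_0'$. So it is invertible on even functions in $L^2$. In the variable $x$, the inverse of $I-\TT$ is
\[
I+V\mathcal L^{-1}=I+(V+V\mathcal L^{-1}V)K_0(D).
\]
Let $\mathcal G(\cdot,\eta)$ be the Fourier transform of $(V+V\mathcal L^{-1}V)(2\cos\eta x)$. Then the stated representation holds with $\mathcal R(\xi,\eta)=\mathcal G(\xi,\eta)K_0(\eta)$. Since $\mathcal L$ is self-adjoint, $\mathcal G(\xi,\eta)=\mathcal G(\eta,\xi)$. Moreover
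\[
\mathcal G(\cdot,\eta)=(I-\TT)^{-1}y_\eta,\qquad y_\eta(\xi)=\wh V(\xi-\eta)+\wh V(\xi+\eta).
\]

\emph{Step 1: invertibility with the exact decay rate.} Fix $s_0>r+3$. Let $\mathcal Z$ be the space of continuous even functions $y$ on $\R$ with norm $\sup|y|/W^0_{s_0}$. We represent $y$ by $w=e^{b\xi}y$ on $[0,\infty)$. Define
\[
\TT_jw(\xi)=\lambda\int_0^\xi(\xi-\eta)e^{i\alpha_j(\xi-\eta)}\frac{w(\eta)}{\br\eta^2}\,d\eta .
\]
Direct integration gives
\[
\|\TT_j\|\le\frac{(r+1)(r+2)}{(s_0-2)(s_0-1)}<1 .
\]
The operators $\TT$ and $\TT_j$ map the unit ball to locally equicontinuous families. By the Arzel\`a--Ascoli theorem, an operator with this property is compact if its values on the unit ball are uniformly $o(\xi^{s_0-1})$ as $\xi\to\infty$.

This applies to $\TT-\sum_j\TT_j$. On $0\le\eta\le\xi$ its kernel is $o(\xi)\br\eta^{-2}+\OO(\xi\br\eta^{-3})$, by \eqref{eq:Vhat}, and $s_0>2$. The ranges $\eta<0$ and $\eta>\xi$ contribute $\OO(\xi+\xi^{s_0-3})$.

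It also applies to $\TT_j\TT_l$ for $j\ne l$. Only case (P) needs an argument, and there $s_0>3$. Write $\TT_lw=e^{i\alpha_l\xi}\psi$. Then $\psi(0)=0$, $|\psi|\lesssim\br\xi^{s_0-1}$ and $|\psi'|\lesssim\br\xi^{s_0-2}$. One integration by parts gives
\[
|\TT_j\TT_lw(\xi)|=\lambda\Big|\int_0^\xi e^{i(\alpha_l-\alpha_j)\eta}(\xi-\eta)\frac{\psi(\eta)}{\br\eta^2}\,d\eta\Big|\lesssim\br\xi^{s_0-2}.
\]

Thus $I-\TT$ is a compact perturbation of the invertible operator $\prod_j(I-\TT_j)$. It is injective, because $\mathcal Z\subset L^2$. Hence it is invertible on $\mathcal Z$.

\emph{Step 2: the kernel.} For $\eta\ge0$, the bound $|\wh V|\lesssim W_2^0$ gives $\|y_\eta\|_{\mathcal Z}\lesssim\br\eta^{2-s_0}e^{b\eta}$. By Step 1,
\[
|\mathcal G(\xi,\eta)|\lesssim\br\xi^{s_0-1}\br\eta^{2-s_0}e^{-b(\xi-\eta)},\qquad\xi,\eta\ge0 .
\]
For $\eta\ge\xi$ we exchange the variables by symmetry and get $|\mathcal G|\lesssim\br\eta$. So $|\mathcal R|\lesssim\br\eta^{-1}$ there.

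Given $s>r+3$, choose $s_0\in(r+3,s)$. By \eqref{eq:w2}, the left side of \eqref{eq:schur} is at most a constant times
\[
W_s(\xi)\Big[\br\xi^{s_0-s}\int_0^\xi\br\eta^{s-s_0-1}d\eta+\int_\xi^\infty e^{-b(\eta-\xi)/4}d\eta\Big]\lesssim W_s(\xi).
\]
Finally let $y\in X_s$ and $\tilde y=(I-\TT)^{-1}y$. By \eqref{eq:schur}, $|\tilde y|\lesssim\|y\|_sW_s$ on $\R$. The identity $\tilde y=y+\wh V*(K_0\tilde y)$ extends $\tilde y$ analytically to $\Sigma$. The bound persists there, because $W_2*W_{s-2}\lesssim W_s$. \qed

\section{Reduction of the dispersive models}\label{app:models}

Assume that $m$ and $n$ in \eqref{eq:disp} are even, real on $\R$ and analytic in a strip, and that:
\begin{enumerate}
\item[(a)] $d\ne0$, the real zeros of $m-m(0)$ are $0$ and $\pm q_*$, and $m'(q_*)\ne0$;
\item[(b)] $n(0)=1$ and $n>0$ on $[0,q_*]$;
\item[(c)] for $c$ near $m(0)$ and large $|\Rp q|$ in the strip, $c\neq m(q)$ and $\partial_q^j\partial_c^l\big[n/(c-m)\big]=\OO(|q|^{-j})$ for $j+l\le2$.
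\end{enumerate}
By Rouch\'e's theorem, in a thin strip and for small $\nu$, the zeros of $m(i\nu)-m(q)$ are $\pm i\nu$ and $\pm q_\nu$. Here $q_\nu=q_*+\OO(\nu^2)$ is real and analytic in $\nu^2$. Put $\eps=\nu/q_\nu$, so that $\nu^2$ is an analytic function of $\eps^2$, and define
\[
a(t,\eps^2)=\frac{d\,n(q)(\nu^2+q^2)(1-t^2)}{m(i\nu)-m(q)},\qquad q=tq_\nu .
\]
With $q=\nu\xi$, equation \eqref{eq:disp} becomes \eqref{eq:main}. The zeros of the denominator cancel, so $a$ is jointly analytic, and $a(0,0)=1$. By (a) and (b), $a(t,0)$ has no zero on $[0,1]$. The growth bounds follow from (c). Thus (H) holds.

For the chain \eqref{eq:fpu}, put $\theta=q/2$ and $\beta=-4\chi/(1+4\chi)\in(\frac13,8]$. The equation $m(q)=m(0)$ reads $\sin^2\theta+\beta\sin^4\theta=\theta^2$. It has no root with $\theta\ge\pi$, since $9<\pi^2$. On $(0,\pi)$ it is equivalent to
\[
\beta=\frac{\theta^2-\sin^2\theta}{\sin^4\theta}.
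\]
The right side goes from $\frac13$ to $\infty$ with positive derivative. On $(0,\frac\pi2)$ this holds because $(\arcsin s)^2$ is a power series in $s^2$ with positive coefficients. On $[\frac\pi2,\pi)$ the numerator increases and the denominator decreases. This gives (a) with $q_*<2\pi$, and hence (b). Condition (c) holds because $m(0)\neq0$, while $m$, $n$ and all their derivatives are $\OO(|q|^{-2})$.

For the Whitham symbol \eqref{eq:whitham}, $d=(1-3\beta)/6>0$. The equation $m(q)=1$, $q>0$, reads
\[
\beta=\frac{q\coth q-1}{q^2}=\sum_{j\ge1}\frac2{q^2+\pi^2j^2}.
\]
The right side goes from $\frac13$ to $0$ with negative derivative, which gives (a). Condition (b) is trivial. Condition (c) follows from Cauchy's estimates, since $m(q)\sim\sqrt{\beta q}$ in a sector around the positive axis.

\end{document}
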